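# A short proof that recognizing unit segment graphs and polyline graphs is ∃ℝ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann, Miltzow, Weber and Wulf proved that it is ∃ℝ-complete to recognize intersection graphs of unit segments, and of polylines with $k$ bends for every fixed $k\ge 0$. We give a short proof of both theorems. The hardness proof uses two outside facts: simple stretchability is ∃ℝ-hard, and a crosscut divides a polygonal Jordan region in two.

## 1. Introduction

A *representation* of a graph assigns a plane curve to each vertex so that two curves meet exactly when their vertices are adjacent. We use the same letter for a vertex and its curve. A *$k$-polyline* is a continuous piecewise affine curve, defined on a compact interval, with at most $k$ breakpoints, called *bends*.

**Theorem** (Hoffmann, Miltzow, Weber and Wulf [3]).

1. *Deciding whether a graph has a representation by unit segments is ∃ℝ-complete.*
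2. *For every fixed $k\ge0$, deciding whether a graph has a representation by $k$-polylines is ∃ℝ-complete.*

Requiring exactly $k$ bends gives the same graphs, because appending sufficiently short links to the end of a curve creates no new adjacency. Our proof works whether or not polylines may intersect themselves.

### Previous work

For segments of arbitrary length, the result is due to Kratochvíl and Matoušek [4]. See Schaefer [8] and Matoušek [5] for streamlined proofs. Cardinal et al. [1] treated rays, grounded segments and outer segments. The only earlier proof of the Theorem that I know is the one in [3], which is also the source given in the compendium [9].

That proof attaches $2n(n-1)$ nested probes to an arrangement of $n$ pseudolines. It fixes their order with a cycle of length $\Theta(n^2)$, drawn as a sawtooth. The order is established through a structure lemma for the cyclic words traced along the cell boundaries of a represented cycle. For polylines, every pseudoline gets a twin, and the pairs are woven through $2k+2$ chains of $4n+1$ curves each.

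### What is new

The contribution is a simpler proof.

* **The order of the probes is never fixed.** For unit segments we order only four curves, using a frame of twelve vertices that does not depend on the input. Its cycle is drawn as a regular octagon.
* **Cell boundaries are not analysed.** We choose one simple polygon within the curves of the cycle (Lemma 2). This replaces the boundary curves, traces, and the structure, cell and order lemmas of [3].
* **One extra curve uses up the bends of all $n$ pseudolines.** Twins are unnecessary, and each chain has three vertices.

One soundness lemma (Lemma 3) serves both parts. It allows all auxiliary curves to bend and needs no general position assumption.

Several ideas are borrowed. McDiarmid and Müller [6] encode sign vectors with one segment per line and two per point. They then invoke the order-forcing lemma of [4], which we do not need. Cycles that force an order appear in [1, 3, 8], and paths across such a cycle appear in [3, 8]. Squeezing the arrangement, and exhausting bends by making two polylines cross repeatedly, are ideas used in [3].

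### Membership

Take the coordinates of all endpoints and bends as variables. Whether two segments meet is expressed by a fixed quantifier-free formula in their endpoints, and so is having unit length. Hence both problems lie in ∃ℝ. The rest of the paper proves hardness.

## 2. The two outside facts

A *simple pseudoline arrangement* $\mathcal A$ consists of the graphs of $n\ge3$ continuous functions $\mathbb R\to\mathbb R$. Every two meet exactly once and cross there, and no three share a point. It is specified by the vertical order of the curves at the far left and the order of the crossings along each curve. It is *stretchable* if some arrangement of lines has the same specification.

**Fact A** (Mnëv [7], Shor [10]; see [5]). *Deciding whether a simple pseudoline arrangement is stretchable is ∃ℝ-hard.*

By an *arc* we mean a simple polygonal arc. Let $J$ be a simple closed polygon and let $D$ be either component of $\mathbb R^2\setminus J$. A *crosscut* is an arc that has its two ends on $J$ and otherwise lies in $D$.

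**Fact B** (see [2, Lemma 4.1.2]). *If the ends of a crosscut $\Gamma$ divide $J$ into arcs $J'$ and $J''$, then $D\setminus\Gamma$ has exactly two components, with boundaries $\Gamma\cup J'$ and $\Gamma\cup J''$.*

We call these components the *sides* of $\Gamma$. It follows that two crosscuts whose ends alternate on $J$ must meet.

We use stretchability in its standard sign-vector form (compare [6]). Label each cell of $\mathcal A$ by the set $S\subseteq[n]$ of pseudolines passing above it, and let $\mathcal S$ be the family of labels. It has $O(n^2)$ members and can be computed in polynomial time by a sweep. It contains $\emptyset$ and $[n]$. For all $i\ne j$, some member contains $j$ but not $i$.

**Lemma 1.** *Suppose there are affine functions $f_1,\dots,f_n:\mathbb R^2\to\mathbb R$ and points $z_S$, $S\in\mathcal S$, such that $f_i(z_S)<0$ for $i\in S$ and $f_i(z_S)>0$ for $i\notin S$. Then $\mathcal A$ is stretchable.*

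*Proof.* Choose coordinates in which $z_\emptyset-z_{[n]}$ points upward. Then every $f_i$ increases upward. So the lines $f_i=0$ are not vertical, and $z_S$ has label $S$ with respect to them.

Take three pseudolines $a,b,c$, in this vertical order at the far left. Their seven cells carry all subsets of $\{a,b,c\}$ but one. The missing set is $\{a,c\}$ if $b$ passes above the crossing of $a$ and $c$, and $\{b\}$ if it passes below. The corresponding three lines also have cells with these seven labels. Three lines form at most seven cells, so they cross in three distinct points and miss the same set.

Thus every triple has the same middle element in both arrangements. The far-left orders therefore agree, after the reflection $x\mapsto -x$ if necessary. The middle element also passes on the same side of the crossing of the other two. This determines the order of the two crossings on each of the three curves. ∎

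## 3. The frame

Let $F$ be a connected graph with a cyclic sequence of distinct vertices $s_1,\dots,s_r$, $r\ge4$, called *terminals*. Form $F^+$ by adding a cycle $c_1c_1'c_2c_2'\cdots c_rc_r'$ and, for each $t$, a *connector* $e_t$ adjacent only to $s_t$ and $c_t$. These $3r$ new vertices are the *frame*.

**Lemma 2.** *Consider any representation of $F^+$ by polylines.*

**(a)** *There is a simple closed polygon $J$ such that one component $D$ of its complement contains all curves of $F$. Each terminal $s$ is joined to $J$ by an arc $\lambda_s$ that lies in $D$ apart from its end on $J$, and meets no curve of $F$ other than $s$. These arcs are pairwise disjoint and end on $J$ in the cyclic order of the terminals.*

**(b)** *Let $a,b,c,d$ be four terminals in this cyclic order. Let $X\supseteq a\cup c$ and $Y\supseteq b\cup d$ be connected finite unions of subcurves of curves of $F$. Then $X$ meets $Y$.*

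*Proof.* (a) In each $c_t'$, choose an arc from $c_t$ to $c_{t+1}$ that has only its ends on these two curves. In each $c_t$, choose an arc $J_t$ joining the two chosen ends on $c_t$. These $2r$ arcs form a simple closed polygon $J$, and $J\cap c_t=J_t$.

The curves of $F$ have a connected union that misses $J$, so they lie in one component $D$. To obtain $\lambda_{s_t}$, follow an arc in $e_t\cup c_t$ from $s_t$ until it first reaches $J$. This happens on $J_t$. The sets $e_t\cup c_t$ are pairwise disjoint, and each meets only its own terminal among the curves of $F$.

(b) Otherwise $X\cup\lambda_a\cup\lambda_c$ and $Y\cup\lambda_b\cup\lambda_d$ would be disjoint and would contain crosscuts with alternating ends. ∎

## 4. The graphs

### The graph $H$

The vertices are *wires* $w_1,\dots,w_n$, two *probes* $u_S,d_S$ for each $S\in\mathcal S$, and four terminals $L,T,R,B$, in this cyclic order. The edges are as follows.

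* Every wire is adjacent to $L$, to $R$, and to all other wires.
* For each $S$, there is a path $T\,u_S\,d_S\,B$.
* The wire $w_i$ is adjacent to $u_S$ if $i\in S$, and to $d_S$ if $i\notin S$.

Think of the wires as the lines, running from left to right. The probes $u_S$ and $d_S$ go straight up and straight down from a point in the cell labelled $S$.

### The graph $H_k$

Let $N=2k+2$. Add to $H$ a vertex $q$ and disjoint paths $g_j\,m_j\,h_j$ for $1\le j\le N$, where $g_1=R$ and all the other vertices are new. Then add these edges.

* Every wire is adjacent to every $g_j$.
* The vertex $q$ is adjacent to every $h_j$, to $L$, to every wire, and to every $d_S$.

The terminals are $L,T,B$ and all $g_j,h_j$, read clockwise around the array

$$
\begin{array}{ccccccc}
 & T & g_1 & h_2 & g_3 & \cdots & h_N\\
L & & & & & & \\
 & B & h_1 & g_2 & h_3 & \cdots & g_N
\end{array}
$$

In particular, $L,T,R,B$ keep their cyclic order. Think of the wires as one thin bundle that changes places with $q$ between consecutive paths.

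Both $H$ and $H_k$ are connected. The graphs $H^+$ and $H_k^+$ can be computed from $\mathcal A$ in polynomial time. By Fact A, the Theorem follows from the next statement.

**Proposition.** *For each $k\ge 0$, the following are equivalent:*

1. *$\mathcal A$ is stretchable.*
2. *$H^+$ has a representation by unit segments.*
3. *$H_k^+$ has a representation by $k$-polylines.*

## 5. From lines to representations

Suppose the lines $y=\ell_i(x)$ stretch $\mathcal A$. Choose a point $z_S$ in each cell, with distinct $x$-coordinates. Apply the map $(x,y)\mapsto(\varepsilon x,\varepsilon^2y)$, which preserves labels. As $\varepsilon\to0$, all crossings and all points $z_S$ tend to the origin, and all slopes and intercepts tend to $0$. We take $\varepsilon>0$ sufficiently small.

### Unit segments: (1) ⇒ (2)

Let $w_i$ be the unit segment on the $i$-th line with midpoint on the $y$-axis. Let $u_S$ and $d_S$ be the vertical unit segments going up and down from $z_S$. These segments meet one another as prescribed. As $\varepsilon\to0$, the segments $w_i$, $u_S$ and $d_S$ tend respectively to

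$$[-\tfrac12,\tfrac12]\times\{0\},\qquad \{0\}\times[0,1],\qquad \{0\}\times[-1,0].$$

Represent the cycle by the sides of the regular octagon with side length $1$, centred at the origin and with four sides parallel to the axes. Its inradius is $(1+\sqrt2)/2\approx1.207$, so the wires and probes lie strictly inside it.

Let $R$ be the unit segment from $(0.2,-0.1)$ to $(1,0.5)$. It lies strictly inside the octagon and crosses the $x$-axis at $(\frac13,0)$. Its connector runs from the midpoint $(0.6,0.2)$ of $R$ to $(1.6,0.2)$. The connector misses both axes and meets the octagon only in its right side.

Rotate this pair about the origin by $90^\circ$, $180^\circ$ and $270^\circ$ to obtain $T$, $L$ and $B$ with their connectors. The first pair lies in the sector $|y|<x$, so the four pairs are disjoint. For small $\varepsilon$, the segments $L$ and $R$ cross all wires, $T$ crosses all $u_S$, and $B$ crosses all $d_S$. There are no other intersections.

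### Polylines: (1) ⇒ (3)

Interpolate the parabola $(x-1)(3-x)$ piecewise linearly at $1,3,\dots,N+1$ to get a function $P$, and at $0,2,\dots,N$ to get a function $Q$. Extend their first pieces to the left, and restrict both to $[-1,N]$. Each has $k$ breakpoints. On $[-1,1]$ we have $P=0$ and $Q\le-1$. Moreover,

$$P(j)-Q(j)=(-1)^{j+1}\qquad(1\le j\le N).$$

Let $w_i$ be the graph of $P+\ell_i$, and let $q$ be the graph of $Q$. For large $M$, these curves lie in the rectangle $[-1,N]\times[-M,M]$ and miss its top and bottom.

Let $L$ be the left side of this rectangle, and put $T=[-\frac12,\frac12]\times\{M\}$ and $B=[-\frac12,\frac12]\times\{-M\}$. Let $u_S$ and $d_S$ join $z_S$ vertically to $T$ and $B$.

At $x=j$, all wires are above $q$ if $j$ is odd, and below $q$ if $j$ is even. So we can cut $\{j\}\times[-M,M]$ into three segments $g_j,m_j,h_j$, with $m_j$ in the middle, such that the wires meet only $g_j$ and $q$ meets only $h_j$. This represents $H_k$, and the terminals reach the boundary of the rectangle in the prescribed order.

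Draw the connectors perpendicularly outward to the boundary of a larger rectangle, starting each at a point that lies only on its terminal. Cut that boundary into segments that alternately meet one connector and none, taking its left and right sides as single segments. This represents $H_k^+$.

## 6. From representations to lines

**Lemma 3.** *Suppose $H^+$ or $H_k^+$ is represented by polylines, and every wire contains a straight segment joining $L$ to $R$. Then $\mathcal A$ is stretchable.*

*Proof.* Take $J$, $D$ and the arcs $\lambda_s$ from Lemma 2. By shortening the given segments, we find in each $w_i$ an open segment $\gamma_i$ that misses $L\cup R$ and has one end on $L$ and the other on $R$. Extend $\gamma_i$ through $L\cup\lambda_L$ and $R\cup\lambda_R$ to a crosscut $\Gamma_i$. A probe or a segment $\gamma_j$ can meet $\Gamma_i$ only in $\gamma_i$.

The crosscut $\Gamma_i$ misses $T\cup\lambda_T$ and $B\cup\lambda_B$. By Fact B, the curves $T$ and $B$ lie on opposite sides of it. Define $\sigma_i:D\to\{+,0,-\}$ to be $+$ on the side of $T$, $0$ on $\Gamma_i$, and $-$ on the side of $B$.

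*Step 1: the probes supply points on the correct sides.* If $i\notin S$, then $u_S$ meets $T$ and misses $\Gamma_i$, so $\sigma_i=+$ on $u_S$. Likewise, if $i\in S$, then $\sigma_i=-$ on $d_S$. Pick $z_S\in u_S\cap d_S$. Then

$$\sigma_i(z_S)=-\ \text{ for } i\in S,\qquad \sigma_i(z_S)=+\ \text{ for } i\notin S. \tag{$*$}$$

It remains to replace sides by half-planes.

*Step 2: for $i\ne j$, the segments $\gamma_i$ and $\gamma_j$ cross.* Take $S$ containing $j$ but not $i$. The probe $u_S$ joins $z_S$ to $T$, so by $(*)$ it meets $\gamma_j$. Hence $\gamma_j$ has a point where $\sigma_i=+$. Symmetrically, a probe $d_S$ with $i\in S$ and $j\notin S$ gives a point of $\gamma_j$ where $\sigma_i=-$.

So $\gamma_j$ meets $\gamma_i$ and differs from it. Neither open segment contains an end of the other, because the ends lie in $L\cup R$. Therefore they are not collinear, and they cross at a single point.

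*Step 3: near the segments, sides are half-planes.* A small disc centred on $\gamma_i$ meets $J\cup\Gamma_i$ only in a diameter. Its centre lies on the boundary of both sides of $\Gamma_i$, so each side contains one open half-disc. Which half belongs to which side is locally constant along $\gamma_i$, and hence constant. Thus there is an affine function $f_i$, vanishing exactly on the line through $\gamma_i$, such that

$$\operatorname{sgn} f_i=\sigma_i \tag{$**$}$$

near every point of $\gamma_i$.

For $j\ne i$, the crossing with $\gamma_i$ splits $\gamma_j$ into two open pieces. On each piece, both $\operatorname{sgn}f_i$ and $\sigma_i$ are constant and nonzero, and they agree near the crossing. Hence $(**)$ holds near every point of $\gamma_1\cup\dots\cup\gamma_n$.

*Step 4: conclusion.* The set $u_S\cup d_S$ joins $T$ to $B$, so it meets $\Gamma_1\cup\dots\cup\Gamma_n$. Walk within it from $z_S$ until the first point of this union, which lies on some $\gamma_j$. Let $z_S'$ be a point of the walk just before that, close enough that $(**)$ holds there for every $i$. No crosscut has been met between $z_S$ and $z'_S$, so

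$$\operatorname{sgn}f_i(z_S')=\sigma_i(z_S')=\sigma_i(z_S)\qquad\text{for all } i.$$

By $(*)$ and Lemma 1, $\mathcal A$ is stretchable. ∎

If the wires are segments, the hypothesis of Lemma 3 holds automatically. This proves (2) ⇒ (1). The next lemma gives (3) ⇒ (1).

**Lemma 4.** *In every representation of $H_k^+$ by $k$-polylines, every wire contains a straight segment joining $L$ to $R$.*

*Proof.* Fix a wire, and let $p$ be a subcurve of it running from $L$ to $g_N$. Let $p'$ be a subcurve of $q$ running from $L$ to $h_N$. Both have at most $k$ bends.

For $j<N$, the terminals $g_j,h_j$ separate $L$ from $g_{j+1}$ and $h_{j+1}$ in the cyclic order. Suppose an initial part of $p$ ends on $g_{j+1}$. By Lemma 2(b), its union with $L$ and $g_{j+1}$ meets $g_j\cup m_j\cup h_j$. The graph allows this only if that initial part meets $g_j$.

By downward induction, $p$ first visits $g_1,\dots,g_N$ at times $t_1<\dots<t_N$. In the same way, $p'$ first visits $h_1,\dots,h_N$ at times $t_1'<\dots<t_N'$.

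For $j<N$, the pairs $\{g_j,g_{j+1}\}$ and $\{h_j,h_{j+1}\}$ alternate in the cyclic order. By Lemma 2(b), the sets

$$g_j\cup p[t_j,t_{j+1}]\cup g_{j+1}\qquad\text{and}\qquad h_j\cup p'[t_j',t_{j+1}']\cup h_{j+1}$$

meet. The $g$'s miss $q$ and the $h$'s, and the $h$'s miss the wires. Therefore $p(\alpha_j)=p'(\beta_j)$ for some $\alpha_j\in(t_j,t_{j+1})$ and $\beta_j\in(t'_j,t'_{j+1})$.

For $2\le j\le N-1$, the subcurves $p[\alpha_{j-1},\alpha_j]$ and $p'[\beta_{j-1},\beta_j]$ have the same ends. They differ, since the first meets $g_j$ and the second does not. So one of them has a bend strictly between its ends.

This accounts for $N-2=2k$ distinct bends, which is all that $p$ and $p'$ have together. Hence $p$ has no bend before time $\alpha_1$. Since $t_1<\alpha_1$, its initial part from $L$ to $g_1=R$ is straight. ∎

This completes the proof of the Proposition, and hence of the Theorem.
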